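\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\A}{{\mathbb A}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\baselineskip=16pt

\title[Splitting of ACM bundles by a dimension count]
{Splitting of low rank ACM bundles on hypersurfaces by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that an arithmetically Cohen-Macaulay bundle of rank $k$
on a projective hypersurface of dimension at least $2k+1$ splits. This contains
Tripathi's splitting criterion, without its hypothesis on exterior powers. The
statement also follows from a theorem of Bruns on determinantal ideals, which we
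do not use. Instead we border the presentation matrix of the bundle by one row
and one column, and apply Krull's height theorem once.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $X \subset \p^{n+1}$ is a hypersurface of dimension $n \geq 1$ over
an algebraically closed field. For a vector bundle $E$ on $X$ we write
$$H^i_*(X,E) = \bigoplus_{m \in \Z} H^i(X,E(m)).$$

\begin{definition}
The bundle $E$ is \emph{arithmetically Cohen-Macaulay} (ACM) if
$H^i_*(X,E) = 0$ for $0<i<n$. It \emph{splits} if it is a direct sum of line
bundles of the form $\cO_X(m)$.
\end{definition}

On projective space the two conditions are equivalent, by Horrocks \cite{Hor}.
On a smooth hypersurface of higher degree they are not, but Buchweitz, Greuel
and Schreyer \cite{BGS} conjectured that ACM bundles of rank less than
$2^{\lfloor (n-1)/2 \rfloor}$ split. For $n \geq 5$ and in characteristic zero,
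splitting is known in rank 2 (see \cite{Kle}, \cite{MRR}) and in rank 3
\cite{T2}. For the special class of Ulrich bundles, a lower bound on the rank
that is linear in $n$ is given in \cite{LRT}.

In arbitrary rank, the main theorem of \cite{T1} is the following criterion.

\begin{theorem}[Tripathi] \label{thm_T}
Suppose that the characteristic is zero, that $X$ is smooth, and that $E$ is an
ACM bundle of rank $k$ with $n \geq 2k+1$. If
$$H^i_*(X,\wedge^m E) = 0 \quad \text{whenever } 2 \leq m \leq k-1
\text{ and } 2m-1 \leq i \leq k+m,$$
then $E$ splits.
\end{theorem}

We give a simple proof of this theorem in a stronger form, in which $X$ may be
singular, the characteristic is arbitrary and nothing is assumed about
$\wedge^m E$.

\begin{theorem} \label{thm_main}
If $n \geq 2k+1$, then every ACM bundle of rank $k$ on $X$ splits.
\end{theorem}

The applications to ranks 3 and 4 made in \cite{T1} are special cases
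(Corollary \ref{cor}).

Our contribution is the proof. The statement of Theorem \ref{thm_main} goes
back, in the language of modules, to Bruns \cite{Br}, whose paper is the closest
earlier work. He showed that if the $(t+1)$-minors of a $p \times q$ matrix over
a Noetherian ring vanish, then the ideal of $t$-minors, if proper, has height at
most $p+q-2t+1$. Lemma \ref{lem} below is a special case of this inequality. For
complex matrices of linear forms the corresponding bound is also known from
Westwick \cite{Wes}.

Like ours, the two earlier proofs start from the minimal resolution of $E$ on
$\p^{n+1}$. The proof in \cite{T1} continues with cohomological inductions
along two families of complexes of symmetric and exterior powers. It ends with a
lemma on the summands of the syzygy bundle, which rests on the
Grothendieck-Lefschetz and Krull-Schmidt theorems. Bruns first proves the
generalized principal ideal theorem of Eisenbud and Evans \cite{EE} for all
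local rings, and then derives his inequality from it by a further inductive
argument. Eisenbud, Huneke and Ulrich \cite{EHU} simplified the first of these
two stages by applying Krull's theorem in a symmetric algebra.

We borrow from \cite{EHU} the idea of using Krull's theorem on an auxiliary
space. Our space consists of the ways of adding a row and a column to the
presentation matrix without raising its rank, together with their limits. With
this choice a single dimension count replaces both stages. There is no induction
and no generalized principal ideal theorem, and cohomology is used only to
obtain the matrix.

\section{Preliminaries}

Let $K$ be the ground field, $S = K[x_0,\ldots,x_{n+1}]$ and
$\fm = (x_0,\ldots,x_{n+1})$. Let $f \in S$ be the equation of $X$, and let $E$
be an ACM bundle of rank $k$ on $X$.

We recall the standard presentation of $E$. The graded $S$-module
$M = H^0_*(X,E)$ is finitely generated. It satisfies
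$H^0_\fm(M) = H^1_\fm(M) = 0$ and $H^{i+1}_\fm(M) = H^i_*(X,E) = 0$ for
$0<i<n$, so its depth is at least $n+1$. By the Auslander-Buchsbaum formula its
minimal graded free resolution has length at most one. The two free modules have
the same rank $r$, because $fM = 0$. Passing to sheaves gives
\begin{equation} \label{eq_res}
0 \to \bigoplus_{j=1}^r \cO_{\p^{n+1}}(l_j) \xrightarrow{\ \phi\ }
\bigoplus_{i=1}^r \cO_{\p^{n+1}}(m_i) \to E \to 0.
\end{equation}
By minimality the entries of the matrix $\phi$ lie in $\fm$. If
$x \in \A^{n+2}$ is a nonzero point with $f(x) = 0$, then the cokernel of
$\phi(x)$ is isomorphic to the fibre of $E$ at $[x]$. Thus
\begin{equation} \label{eq_rank}
\phi(0) = 0, \qquad \rank \phi(x) = r-k \quad
\text{if } f(x) = 0 \text{ and } x \neq 0.
\end{equation}

We also need two textbook facts on dimension \cite[Ch.~I, \S\S 7--8]{Mum}.
\begin{enumerate}
\item[(A)] If $W \to Y$ is a dominant morphism of irreducible varieties, then
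its general fibre has dimension $\dim W - \dim Y$.
\item[(B)] (Krull) If $c$ regular functions on an irreducible affine variety $W$
have exactly one common zero, then $\dim W \leq c$.
\end{enumerate}

\section{Proof of the main results}

By a \emph{cone} we mean a closed subset of an affine space that is stable under
multiplication by scalars.

\begin{lemma} \label{lem}
Let $Y \subset \A^N$ be an irreducible cone of positive dimension. Let $\phi$ be
an $r \times r$ matrix of polynomials such that $\phi(0) = 0$ and $\phi(x)$ has
the same rank $t \geq 1$ at every nonzero $x \in Y$. Then
$\dim Y \leq 2(r-t)+1$.
\end{lemma}

\begin{proof}
In what follows $a,v$ are column vectors of length $r$, while $b,w$ are row
vectors of length $r$ and $z$ is a scalar. Write the points of
$Y \times \A^{2r+1}$ as $(x,v,w,z)$, and let $W$ be the closure of the image of
the morphism $\mu \colon Y \times \A^{2r} \to Y \times \A^{2r+1}$ given by
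$$\mu(x,a,b) = \big(x,\ \phi(x)a,\ b\phi(x),\ b\phi(x)a\big).$$
Then $W$ is irreducible and projects onto $Y$. For fixed $x \neq 0$, the vectors
$\phi(x)a$ and $b\phi(x)$ run independently through two vector spaces of
dimension $t$. So the fibre of $W$ over $x$ has dimension at least $2t$, and (A)
gives
$$\dim W \geq \dim Y + 2t.$$
We claim that the $2r+1$ equations $v = 0$, $w = 0$, $z = 1$ have exactly one
solution on $W$, namely $(0,0,0,1)$. Then $\dim W \leq 2r+1$ by (B), and the
lemma follows.

\smallskip
\emph{There is no other solution.} The identity
$$\begin{pmatrix} \phi & \phi a \\ b\phi & b\phi a \end{pmatrix}
= \begin{pmatrix} I_r \\ b \end{pmatrix} \phi
\begin{pmatrix} I_r & a \end{pmatrix}$$
shows that the closed condition
$$\rank \begin{pmatrix} \phi(x) & v \\ w & z \end{pmatrix} \leq t$$
holds on the image of $\mu$, and hence on $W$. At a point $(x,0,0,1)$ it reads
$\rank \phi(x) + 1 \leq t$, which forces $x = 0$.

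\smallskip
\emph{The point $(0,0,0,1)$ lies on $W$.} Fix a nonzero $y \in Y$. The matrix
$\phi(sy)$ over $K[s]$ vanishes at $s = 0$ but not at $s = 1$. Hence
$\phi(sy) = s^e B(s)$, where $e \geq 1$ and $B$ is a matrix over $K[s]$ with
$B(0) \neq 0$. Choose $a,b$ with $bB(0)a = 1$. For every $s \neq 0$, the set $W$
contains
$$\mu(s^2y,\ s^{-e}a,\ s^{-e}b)
= \big(s^2y,\ s^eB(s^2)a,\ s^e bB(s^2),\ bB(s^2)a\big).$$
The right side is polynomial in $s$ and $W$ is closed. So $W$ also contains its
value at $s = 0$, which is $(0,0,0,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}, and hence of Theorem \ref{thm_T}]
Let $E$ be an ACM bundle of rank $k$, and take $\phi$ as in \eqref{eq_res}. Let
$Y$ be an irreducible component of $\{f = 0\} \subset \A^{n+2}$. It is a cone of
dimension $n+1$. If $r > k$, then by \eqref{eq_rank} we may apply Lemma
\ref{lem} with $t = r-k$. This gives $n+1 \leq 2k+1$, contrary to the
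hypothesis. Therefore $r = k$, and \eqref{eq_res} restricts to a surjection
$$\bigoplus_{i=1}^k \cO_X(m_i) \to E$$
between vector bundles of the same rank. Such a map is an isomorphism.
\end{proof}

\begin{corollary} \label{cor}
An ACM bundle of rank $3$ on $X$ splits if $n \geq 7$, and one of rank $4$
splits if $n \geq 9$.
\end{corollary}

\begin{proof}
Take $k = 3$ and $k = 4$ in Theorem \ref{thm_main}.
\end{proof}

In rank 4, the corresponding result of \cite{T1} also asks for a section whose
zero locus is a complete intersection of codimension 4. That assumption is not
needed.

\textit{Remark:} For $k = 2$ we recover splitting in dimension $n \geq 5$, which
is optimal because of the spinor bundles on the smooth quadric fourfold. For
$k = 3$ and $X$ smooth in characteristic zero, the bound $n \geq 5$ of \cite{T2}
is better than the one obtained here.

\end{document}
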